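\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\infl}{inf}

\title{Extensions of profinite duality groups\\ via a K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Schmidt--Wingberg theorem on extensions of profinite duality groups, in its full generality. One cup-product pairing shows that Tate's graded module $D_\bullet(G)$ is the tensor product of $D_\bullet(H)$ and $D_\bullet(G/H)$. Both directions of the theorem and the dimension formula follow by comparing degrees. The same pairing identifies the dualizing module.
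\end{abstract}

\section{Introduction}

Fix a prime $p$ and write $A^*=\Hom(A,\Q_p/\Z_p)$. For a profinite group $\Gamma$ and $R=\Z/p^\nu$, put
\[
D_i(\Gamma,R)=\varinjlim_U H^i(U,R)^*,\qquad
D_i(\Gamma)=D_i(\Gamma,\F_p),\qquad
D_\bullet(\Gamma)=\bigoplus_i D_i(\Gamma).
\]
The limit runs over the open subgroups $U$ of $\Gamma$, along the duals of the corestrictions. If $n=\vcd_p\Gamma$ is finite, the \emph{dualizing module} is $I(\Gamma)=\varinjlim_\nu D_n(\Gamma,\Z/p^\nu)$. These groups do not change when $\Gamma$ is replaced by an open subgroup.

If $\cd_p\Gamma=n<\infty$, then $I(\Gamma)$ represents the functor $H^n(\Gamma,-)^*$ on discrete $p$-primary modules. In particular it is nonzero, and there is a trace map $H^n(\Gamma,I(\Gamma))\to\Q_p/\Z_p$. Such a group $\Gamma$ is a \emph{duality group} (at $p$) if cup product and trace induce isomorphisms
\[
H^i(\Gamma,\Hom(A,I(\Gamma)))\cong H^{n-i}(\Gamma,A)^*
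\]
for all $i$ and all finite $p$-primary modules $A$. A group is \emph{virtually} a duality group if some open subgroup is one. Condition $FC(\Gamma,p)$ says that $H^i(U,\F_p)$ is finite for all $i$ and all open $U\le\Gamma$.

\begin{theorem}[Schmidt--Wingberg \cite{SW}]\label{main}
Let $1\to H\to G\to Q\to1$ be an exact sequence of profinite groups such that $FC(H,p)$ holds.
\begin{enumerate}
\item[\rm(i)] If $G$ is a duality group, then $H$ is a duality group and $Q$ is virtually a duality group.
\item[\rm(ii)] If $H$ and $Q$ are duality groups, then so is $G$.
\end{enumerate}
In both cases $\cd_pG=\cd_pH+\vcd_pQ$, and there is a canonical $G$-isomorphism
\[
I(G)^\vee\cong I(H)^\vee\mathbin{\hat\otimes}_{\Z_p}I(Q)^\vee,
\]
where ${}^\vee$ denotes the Pontryagin dual.
\end{theorem}

\paragraph{Previous work.}
The model is the extension theorem of Bieri and Eckmann for discrete groups \cite[Theorem~3.5]{BE}. Weaker profinite versions are due to Pletch \cite{P}, for groups that all satisfy $FC$ (see the correction in \cite{SW}), and to Wingberg \cite{W}, for Poincar\'e groups. Corob Cook, Gheorghiu, Marlasca Aparicio and Wasserman \cite{CGMW} recently used condensed mathematics to prove an analogue of (ii) over any commutative profinite ring. In their setting the quotient also satisfies the finiteness condition.

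The simplest proof of the full theorem that we know of is that of \cite{SW}. Besides Tate's criterion, recalled below, it has four ingredients:
\begin{itemize}
\item a spectral sequence $D_i(Q)\otimes D_j(H)\Rightarrow D_{i+j}(G)$, built as a limit of dualized Hochschild--Serre spectral sequences under corestriction;
\item for (i), the theorem of Weigel and Zalesskii \cite{WZ}, \cite[(3.3.9)]{NSW}, which shows that $\vcd_pQ$ is finite and equal to $\cd_pG-\cd_pH$;
\item for (ii), the additivity theorem for cohomological dimension \cite[(3.3.8)]{NSW};
\item a separate Hochschild--Serre computation of $I(G)$.
\end{itemize}

\paragraph{What is new.}
We replace these ingredients by one explicit pairing, which gives an isomorphism where \cite{SW} has a spectral sequence.

\begin{theorem}[K\"unneth formula]\label{kunneth}
Let $1\to H\to G\to Q\to1$ be an exact sequence of profinite groups such that $FC(H,p)$ holds and $\cd_pH<\infty$. Then $\vcd_pQ\le\cd_pG$, and there is a canonical isomorphism of graded $G$-modules
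\[
D_\bullet(G)\cong D_\bullet(H)\otimes_{\F_p}D_\bullet(Q).
\]
\end{theorem}

The proof of Theorem~\ref{kunneth} uses only the formal rules of group cohomology and the five lemma, and no spectral sequence. The cases of the Weigel--Zalesskii and additivity theorems that \cite{SW} quotes come out as consequences.

Two ideas are borrowed. Lemma~\ref{LH} is the group-theoretic form of the classical Leray--Hirsch theorem; we include a proof. The device of shrinking $G$ until cohomology classes of $H$ extend, and then using cup products, occurs for top-degree classes in the proof of the Weigel--Zalesskii theorem. The additional point here is that any two extensions of a class agree after further shrinking. In the limit, the Leray--Hirsch isomorphism therefore becomes canonical and compatible with corestriction.

\section{Standard facts}

We use Shapiro's lemma and the following rules \cite[Chapter~I, \S\S4--6]{NSW}.
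\begin{itemize}
\item For a closed subgroup $V\le G$, we have $H^j(V,R)=\varinjlim H^j(U,R)$, the limit being over the open subgroups $U\supseteq V$.
\item Corestriction commutes with inflation. It satisfies the projection formulas
\[
\cor(a\cup\res x)=\cor a\cup x,\qquad \cor(\res a\cup x)=a\cup\cor x.
\]
\item If $U=U'V$ with $U'$ open and $V$ closed in $U$, then $\res\circ\cor=\cor\circ\res$ as maps $H^j(U',R)\to H^j(V,R)$. The left side passes through $U$ and the right side through $U'\cap V$. This is the double coset formula for a single double coset.
\end{itemize}
The dimension $\cd_p$ can be tested on modules killed by $p$. When finite, it is unchanged on passing to an open subgroup. For every extension it satisfies
\begin{equation}\label{cd}
\cd_pH\le\cd_pG\le\cd_pH+\cd_pQ;
\end{equation}
see \cite[Chapter~I, \S\S3.1, 3.3]{S}. We need \eqref{cd} only to know that dimensions are finite. Finally, like \cite{SW}, we use the standard characterization of duality groups.

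\medskip\noindent
\textbf{Tate's criterion} \cite[(3.4.6)]{NSW}\textbf{.}
\emph{A profinite group $\Gamma$ with $\cd_p\Gamma=n<\infty$ is a duality group if and only if $D_i(\Gamma)=0$ for all $i<n$.}

\medskip
Let $n=\vcd_p\Gamma<\infty$. Dualize the cohomology sequences of $0\to\Z/p^\nu\to\Z/p^{\nu+1}\to\F_p\to0$, and take the limit over open subgroups and over $\nu$. This gives an exact sequence
\begin{equation}\label{bock}
0\longrightarrow D_n(\Gamma)\longrightarrow I(\Gamma)\xrightarrow{\ p\ }I(\Gamma)\longrightarrow D_{n-1}(\Gamma).
\end{equation}
Since $I(\Gamma)$ is nonzero and $p$-primary, $D_n(\Gamma)\ne0$. So $n$ is the top degree of $D_\bullet(\Gamma)$, and Tate's condition says that $D_\bullet(\Gamma)$ is concentrated in a single degree.

\section{The K\"unneth formula}

Unadorned tensor products are over $\F_p$.

\begin{lemma}[Leray--Hirsch]\label{LH}
Let $V$ be a closed normal subgroup of a profinite group $U$. Suppose that a graded subspace $X\subseteq H^\bullet(U,\F_p)$ restricts isomorphically onto $H^\bullet(V,\F_p)$. Then for every discrete $\F_p[U/V]$-module $M$ and every $r$, the map
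\[
\theta^r_M\colon\bigoplus_{i+j=r}H^i(U/V,M)\otimes X^j\longrightarrow H^r(U,M),
\qquad a\otimes x\longmapsto\infl a\cup x,
\]
is bijective. In particular $\cd_p(U/V)\le\cd_pU$.
\end{lemma}

\begin{proof}
Embed $M$ in the coinduced module $C$ of continuous maps $U/V\to M$. The cohomology $H^\bullet(U/V,C)$ consists of the constant maps, a copy of $M$ in degree $0$. By Shapiro's lemma, restriction to $V$ followed by evaluation at $1$ identifies $H^r(U,C)$ with $H^r(V,M)=M\otimes H^r(V,\F_p)$. Under these identifications $\theta_C=\mathrm{id}\otimes\res$, which is bijective.

We now use induction on $r$, for all $M$ at once. Both sides vanish for $r<0$. Inflation and $-\cup x$ commute with connecting maps, so $\theta$ is a map between the two long exact sequences attached to $0\to M\to C\to C/M\to0$. Five consecutive components of this map are
\[
\theta^{r-1}_C,\qquad\theta^{r-1}_{C/M},\qquad\theta^r_M,\qquad\theta^r_C,\qquad\theta^r_{C/M}.
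\]
The first, second and fourth are bijective, so $\theta^r_M$ is injective. As $M$ was arbitrary, $\theta^r_{C/M}$ is injective too. By the five lemma, $\theta^r_M$ is bijective.

The last assertion follows from the summand $j=0$, as $X^0=\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kunneth}]
Let $V$ range over the intersections of $H$ with the open normal subgroups of $G$. These are cofinal among the open subgroups of $H$. Let $\U_V$ be the set of open normal subgroups $U$ of $G$ with $U\cap H=V$. It contains $NV$ for all sufficiently small open normal $N\le G$. Hence $\U_V$ is cofinal among the open subgroups containing $V$, and the groups $U/V$ are cofinal among the open subgroups of $Q$.

Let $R=\Z/p^\nu$. (The case $\nu>1$ is needed only for the dualizing module.) We have three direct limits over the same set $\U_V$, the last being a definition:
\begin{gather*}
H^j(V,R)=\varinjlim_U H^j(U,R),\qquad
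D_i(Q,R)=\varinjlim_U H^i(U/V,R)^*,\\
P_r(V,R):=\varinjlim_U H^r(U,R)^*.
\end{gather*}
Every open subgroup of $G$ contains some $V$, so $D_r(G,R)=\varinjlim_V P_r(V,R)$.

\medskip\noindent
\emph{Step 1: the pairing.}
For $U\in\U_V$, $\varphi\in H^{i+j}(U,R)^*$ and $x\in H^j(U,R)$, define $\langle\varphi,x\rangle\in H^i(U/V,R)^*$ by
\[
\langle\varphi,x\rangle(a)=\varphi(\infl a\cup x).
\]
If $U'\subseteq U$ in $\U_V$ and $a\in H^i(U'/V,R)$, then $\cor(\infl a\cup\res x)=\infl(\cor a)\cup x$. Thus $\langle\cor^*\varphi,\res x\rangle=\cor^*\langle\varphi,x\rangle$. In the limit we get a pairing
\[
\langle\ ,\ \rangle_V\colon P_{i+j}(V,R)\times H^j(V,R)\longrightarrow D_i(Q,R).
\]
It involves no choices. It is $G$-equivariant because conjugation commutes with all the operations used.

\medskip\noindent
\emph{Step 2: changing $V$.}
Let $V'\subseteq V$, let $b\in H^j(V',R)$, and let $\varphi\in P_{i+j}(V,R)$ have image $\varphi'$ in $P_{i+j}(V',R)$. We claim that
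\begin{equation}\label{adj}
\langle\varphi',b\rangle_{V'}=\langle\varphi,\cor b\rangle_V.
\end{equation}
Choose $U'\in\U_{V'}$ so small that $b$ extends to a class $x\in H^j(U',R)$ and $\varphi$ is represented on $U=U'V\in\U_V$. By the double coset formula, $\cor x\in H^j(U,R)$ extends $\cor b$. Also $U'/V'=U/V$ as subgroups of $Q$. For $a\in H^i(U/V,R)$, the projection formula gives
\[
\varphi\bigl(\cor(\res\infl a\cup x)\bigr)=\varphi(\infl a\cup\cor x).
\]
As functions of $a$, the two sides represent the two sides of \eqref{adj}.

\medskip\noindent
\emph{Step 3: bijectivity.}
Now take $R=\F_p$ and omit it from the notation. By hypothesis $H^\bullet(V)$ is finite. The pairing gives a map
\[
\Phi_V\colon P_r(V)\longrightarrow\bigoplus_{i+j=r}\Hom\bigl(H^j(V),D_i(Q)\bigr)
=\bigoplus_{i+j=r}H^j(V)^*\otimes D_i(Q).
\]
Extend the finitely many elements of a homogeneous basis of $H^\bullet(V)$ to some $U_0\in\U_V$, and let $X$ be the span of the extensions. For each $U\subseteq U_0$ in $\U_V$, Lemma~\ref{LH} applies to the restriction of $X$ to $U$. It shows first that $\vcd_pQ\le\cd_p(U/V)\le\cd_pG$. After dualizing, it also shows that
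\[
H^r(U)^*\longrightarrow\bigoplus_{i+j=r}\Hom\bigl(X^j,H^i(U/V)^*\bigr),
\qquad\varphi\longmapsto\bigl(x\mapsto\langle\varphi,\res x\rangle\bigr),
\]
is bijective. Since $X^j\cong H^j(V)$ is finite, the direct limit of these maps is $\Phi_V$. So $\Phi_V$ is bijective. By \eqref{adj} we may pass to the limit over $V$, and we obtain the required isomorphism
\[
\Phi\colon D_r(G)\xrightarrow{\ \sim\ }\bigoplus_{i+j=r}D_j(H)\otimes D_i(Q).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

\paragraph{Duality and dimension.}
In both cases, $d=\cd_pG$ and $m=\cd_pH$ are finite by \eqref{cd}. So Theorem~\ref{kunneth} applies: $n=\vcd_pQ$ is finite, and
\[
D_\bullet(G)\cong D_\bullet(H)\otimes D_\bullet(Q).
\]
These three graded vector spaces are nonzero, with top degrees $d$, $m$ and $n$. Therefore $d=m+n$, and the left side is concentrated in one degree if and only if both factors are. Now apply Tate's criterion to $G$, to $H$, and to an open subgroup of $Q$ of finite $\cd_p$. This proves (i) and (ii).

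\paragraph{The dualizing module.}
The groups $H^m(V,\Z/p^\nu)$ are finite by $FC(H,p)$, so
\[
I(H)^\vee=\varprojlim_{V,\nu}H^m(V,\Z/p^\nu),
\qquad\text{while}\qquad
I(G)=\varinjlim_{V,\nu}P_d(V,\Z/p^\nu).
\]
Define
\[
\Psi\colon I(G)\longrightarrow J:=\Hom_{\rm cts}\bigl(I(H)^\vee,I(Q)\bigr),
\qquad\Psi(\varphi)(y)=\langle\varphi,y_{V,\nu}\rangle_V,
\]
where $\varphi$ is represented in $P_d(V,\Z/p^\nu)$ and $y_{V,\nu}$ is the corresponding component of $y$. The value in $I(Q)$ is independent of $V$ by \eqref{adj}. It is independent of $\nu$ because reduction of coefficients respects inflation and cup products. So $\Psi$ is a canonical $G$-homomorphism of $p$-primary torsion groups.

By \eqref{bock}, the subgroups killed by $p$ are
\[
I(G)[p]=D_d(G),\qquad
J[p]=\Hom_{\rm cts}\bigl(D_m(H)^\vee,D_n(Q)\bigr)=D_m(H)\otimes D_n(Q).
\]
On these subgroups $\Psi$ is given by the pairing with $\nu=1$, so it is the isomorphism $\Phi$. Hence $\Psi$ is injective and its image contains $J[p]$.

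Since $D_{d-1}(G)=0$, the sequence \eqref{bock} shows that $I(G)$ is divisible. The image of $\Psi$ is therefore a direct summand of the abelian group $J$. A complement has no element of order $p$, so it is zero. Thus $\Psi$ is an isomorphism.

Finally, $J$ is the group of continuous bilinear maps $I(H)^\vee\times I(Q)^\vee\to\Q_p/\Z_p$. By the universal property of $\hat\otimes$, this is $\bigl(I(H)^\vee\mathbin{\hat\otimes}_{\Z_p}I(Q)^\vee\bigr)^\vee$. Dualizing $\Psi$ gives the canonical $G$-isomorphism $I(G)^\vee\cong I(H)^\vee\mathbin{\hat\otimes}_{\Z_p}I(Q)^\vee$. \qed

\begin{thebibliography}{9}

\bibitem{BE} R.~Bieri and B.~Eckmann, \emph{Groups with homological duality generalizing Poincar\'e duality}, Invent. Math. \textbf{20} (1973), 103--124.

\bibitem{CGMW} G.~Corob Cook, M.~Gheorghiu, S.~Marlasca Aparicio and T.~A.~Wasserman, \emph{Solid duality for profinite groups}, arXiv:2607.16446 (2026).

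\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Grundlehren Math. Wiss. 323, Springer, 2008.

\bibitem{P} A.~Pletch, \emph{Profinite duality groups I}, J. Pure Appl. Algebra \textbf{16} (1980), 55--74.

\bibitem{SW} A.~Schmidt and K.~Wingberg, \emph{Extensions of profinite duality groups}, arXiv:0809.4371 (2008).

\bibitem{S} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{WZ} T.~Weigel and P.~Zalesskii, \emph{Profinite groups of finite cohomological dimension}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 353--358.

\bibitem{W} K.~Wingberg, \emph{On Poincar\'e groups}, J. London Math. Soc. (2) \textbf{33} (1986), 271--278.

\end{thebibliography}

\end{document}
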